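\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rema}{Remark}

\title{Exact synchronization and emergent sliding in linearly coupled networks of piecewise smooth systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when linear diffusive coupling synchronizes a network of discontinuous systems exactly. For a piecewise smooth field with disjoint switching surfaces and nonvanishing jumps, strong coupling gives uniform exponential synchronization on bounded sets if and only if, at every switching point, at least one of the two adjacent fields points strictly towards the surface. No QUAD or one-sided Lipschitz condition is needed. The coupling gain need only exceed a constant divided by the algebraic connectivity, whatever the size of the network. Under perturbations, the residual error is proportional to the mismatch between the nodes. The sufficient condition extends to intersecting surfaces. For nonidentical nodes sharing a surface, with jumps directed towards it, we also find the strong coupling limit and the leading term of the error. Unlike in the smooth theory, the limit need not be the averaged system: its sliding velocity is determined by an obstacle problem on the graph, and rewiring can reverse its stability.
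\end{abstract}

\section{Introduction}
A basic question about the network
\begin{equation}\label{eq:intro}
\dot x_i=f_i(x_i)+c\sum_{j=1}^N a_{ij}(x_j-x_i),\qquad x_i\in\R^n,\quad i=1,\dots,N,
\end{equation}
is what a large gain $c$ achieves. For smooth nodes with bounded trajectories on a connected undirected graph, the answer has two parts.
\begin{enumerate}
\item Identical nodes synchronize exponentially once $c\lambda_2(L)$ exceeds a constant that depends only on the node, where $\lambda_2(L)$ is the algebraic connectivity \cite{WC,DDR}.
\item Nonidentical nodes stay within $O(1/c)$ of each other and approximately follow the average of their vector fields, whatever the graph \cite{PL,LS}.
\end{enumerate}
Models with relays, dry friction or thresholds are only piecewise smooth (PWS), and neither argument applies to them. The first rests on the QUAD inequality
\begin{equation}\label{eq:quad}
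(x-z)^TP\,(f(x)-f(z))\le C|x-z|^2,\qquad P=P^T>0,
\end{equation}
which can fail for every $P$ even at a transversal crossing. The second rests on continuity of the fields.

DeLellis, di Bernardo and Liuzza \cite{DDL} posed the problem of characterizing synchronization for nodes that are both PWS and nonidentical. They split each field into a QUAD part and a bounded remainder, and obtained an asymptotic error bound. Their bound does not vanish for identical nodes, since the remainder contains the jump. Global exact synchronization by linear coupling has been proved under QUAD or closely related hypotheses \cite{LLC,CDHD}. Contraction criteria for Filippov systems likewise require the jump to be nonexpansive in some norm \cite{FHD}. Master stability functions allow more general jumps, but they give a linear test around a given synchronous orbit \cite{Coombes,DE}. For general jumps, Coraggio, DeLellis and di Bernardo \cite{CDD,CDD2} obtained global exact synchronization by adding a second, discontinuous coupling layer, on the grounds that linear coupling does not suffice in general. This leaves open the question of when it does suffice.

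The contributions of this paper are the following.
\begin{enumerate}
\item We prove exponential synchronization under linear coupling alone, allowing crossing, sliding, tangencies and a class of intersections of switching surfaces (Theorem \ref{th:main}). The threshold has the same form as in the smooth theory, on all strongly connected directed graphs. For dissipative nodes the result is global.
\item We show that a mismatch of size $\delta$ leaves an error $O(\delta/(c\lambda_2))$, however large the common jumps are.
\item For disjoint surfaces with nonvanishing jumps, we show that the hypothesis is necessary as well as sufficient (Theorem \ref{th:iff}). It is then exactly Filippov's classical condition for forward uniqueness.
\item For nonidentical nodes we identify the limit $c\to\infty$ and the leading term of the error, and show that the limit depends on the graph (Theorem \ref{th:limit} and Section \ref{sec:rewire}).
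\end{enumerate}
The main difficulty is that a crossing can multiply a small error by a fixed factor in an arbitrarily short time, before any finite gain can act. We construct an incremental Lyapunov function that accounts for this factor in advance and is also convex in its first argument. Convexity is what makes the coupling dissipate it on every graph. The control of solutions through transversal discontinuities has a precedent in the uniqueness theory of \cite{Fil,Bre}, where there is no coupling and convexity plays no role.

Section \ref{sec:pws} describes the node dynamics and Section \ref{sec:net} the network. Sections \ref{sec:exact} and \ref{sec:het} contain the convergence results, and Section \ref{sec:app} gives examples. Section \ref{sec:con} concludes.

\section{Piecewise smooth dynamical systems}\label{sec:pws}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $1$-norm, and $s^+=\max\{s,0\}$. We set $\sgn0=0$. The set-valued step function $H(s)$ equals $\{0\}$, $[0,1]$ or $\{1\}$ for $s<0$, $s=0$ or $s>0$, respectively.

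\begin{defi}
Let $h_1,\dots,h_m:\R^n\to\R$ have locally Lipschitz gradients, with $\nabla h_k\ne0$ on the \emph{switching surface} $\Sigma_k=\{h_k=0\}$. Let $f^\sigma$, $\sigma\in\{0,1\}^m$, be locally Lipschitz vector fields on $\R^n$. We say that $f^\sigma$ is \emph{present} at $x$ if $\sigma_k\in H(h_k(x))$ for all $k$. The associated \emph{PWS system} is
\[
\dot x\in F(x):=\co\{f^\sigma(x): f^\sigma\text{ is present at }x\}.
\]
\end{defi}
Its solutions include all Filippov solutions. The map $F$ is upper semicontinuous with nonempty compact convex values, so solutions exist and can be continued until they leave any given compact set \cite[\S7]{Fil}.

Suppose that $p$ lies on exactly one surface $\{h=0\}$. Let $f^+$ and $f^-$ be the fields on the sides $h>0$ and $h<0$, and put $a^\pm=\nabla h\cdot f^\pm$. The condition of interest is
\begin{equation}\label{eq:fil}
a^-(p)>0\quad\text{or}\quad a^+(p)<0 .
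\end{equation}
This is Filippov's sufficient condition for forward uniqueness \cite[\S10]{Fil}. It allows every transversal crossing, attractive sliding, and the tangencies at which one turns into the other. It places no restriction on the tangential part of the jump. The next definition extends it to intersections.

\begin{defi}\label{def:adm}
A point $p$ is \emph{admissible} if the indices of the surfaces through $p$ can be split into two possibly empty sets $\mathcal T$ and $\mathcal J$ with the following properties.
\begin{enumerate}
\item[(a)] For $k\in\mathcal T$ and all $v\in F(p)$, we have $\nabla h_k(p)\cdot v\ne0$.
\item[(b)] Near $p$, the fields present at $p$ have the form $f^\sigma=f_\tau+\sum_{l\in\mathcal J}\sigma_l b_{\tau,l}$, where $\tau=\sigma|_{\mathcal T}$. Moreover, there are weights $d_l>0$ such that
\begin{equation}\label{eq:dom}
d_l\nabla h_l(p)\cdot b_{\tau,l}(p)+\sum_{k\in\mathcal J\setminus\{l\}}d_k\,|\nabla h_k(p)\cdot b_{\tau,l}(p)|<0
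\qquad\text{for all $\tau$ and $l\in\mathcal J$.}
\end{equation}
\end{enumerate}
\end{defi}
Points on no surface are admissible. A point on exactly one surface is admissible if and only if $a^+a^->0$ or $a^+<a^-$ there, and this is equivalent to \eqref{eq:fil}.

\section{Network model and problem statement}\label{sec:net}
We first consider
\begin{equation}\label{eq:net}
\dot x_i\in F(x_i)+g_i(t)+c\sum_{j=1}^Na_{ij}(x_j-x_i),\qquad |g_i(t)|\le\delta,
\end{equation}
with measurable $g_i$. Identical nodes correspond to $\delta=0$. The model also covers nodes that have the same surfaces as $F$ and whose smooth pieces differ from those of $F$ by at most $\delta$.

The weights $a_{ij}\ge0$ define a strongly connected graph on $N\ge2$ nodes, with Laplacian $L$ given by $(Ly)_i=\sum_ja_{ij}(y_i-y_j)$. Let $\pi$ be the positive probability vector with $\pi^TL=0$. Let $\lambda>0$ be the largest number such that
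\begin{equation}\label{eq:poincare}
\sum_{i,j}\pi_ia_{ij}|y_i-y_j|^2\ \ge\ \lambda\sum_{i,j}\pi_i\pi_j|y_i-y_j|^2\qquad\text{for all }y_1,\dots,y_N\in\R^n .
\end{equation}
For an undirected graph, $\pi_i=1/N$ and $\lambda=\lambda_2(L)$. The average state and the synchronization error are
\[
\bar x=\sum_i\pi_ix_i,\qquad e_i=x_i-\bar x,\qquad \|e\|_q=\Big(\sum_i\pi_i|e_i|^q\Big)^{1/q}.
\]
The problem is to decide when all networks with $c\lambda$ large satisfy
\begin{equation}\label{eq:goal}
\|e(t)\|_q\le M\exp(-\gamma c\lambda t)\,\|e(0)\|_q+\frac{M\delta}{c\lambda},
\end{equation}
with constants independent of the network.

For $q\ge2$, put $\psi(u)=|u|^{q/2-1}u$. We need two standard inequalities.

\begin{lemma}\label{lem:vec}
There is $\kappa_q>0$ such that, for all $a,b\in\R^n$,
\[
|\psi(b)-\psi(a)|^2\ge\kappa_q|b-a|^q,\qquad
\frac{|b|^q}q\ge\frac{|a|^q}q+|a|^{q-2}a\cdot(b-a)+\kappa_q|\psi(b)-\psi(a)|^2 .
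\]
\end{lemma}
\begin{proof}
For $\nu\ge0$, homogeneity and compactness bound $\int_0^1(1-s)|a+s(b-a)|^\nu ds$ below by a positive multiple of $(|a|+|b|)^\nu$. The matrix $D\psi(u)$ is symmetric, with eigenvalues between $|u|^{q/2-1}$ and $\frac q2|u|^{q/2-1}$. Hence $|\psi(b)-\psi(a)|^2$ is comparable to $(|a|+|b|)^{q-2}|b-a|^2$, which gives the first inequality. The second follows from Taylor's formula, since the Hessian of $|u|^q/q$ is at least $|u|^{q-2}I$.
\end{proof}

We now define the object that replaces \eqref{eq:quad}. Let $X$ be a closed ball and $U\subset X$ an open set. A \emph{test pair} on a time interval consists of a solution $z(t)\in U$ of $\dot z\in F(z)$ and an arbitrary Lipschitz curve $x(t)\in X$, together with a decomposition
\[
\dot x=v+\xi,\qquad v(t)\in F(x(t))\quad\text{a.e.}
\]
We always write $u=x-z$.

\begin{defi}\label{def:gauge}
A Lipschitz function $W:X\times U\to\R$ is a \emph{convex gauge} of order $q\ge2$ if there is $C\ge1$ such that
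\begin{equation}\label{eq:g1}
C^{-1}|x-z|^q\le W(x,z)\le C|x-z|^q ,
\end{equation}
and such that along every test pair, for almost every $t$, there is $\zeta\in\R^n$ with $|\zeta|\le C|u|^{q-1}$ and
\begin{align}
\tfrac{d}{dt}W(x,z)&\le C|u|^q+\zeta\cdot\xi,\label{eq:g2}\\
W(y,z)&\ge W(x,z)+\zeta\cdot(y-x)+C^{-1}|\psi(y-z)-\psi(u)|^2\qquad\text{for all }y\in X.\label{eq:g3}
\end{align}
\end{defi}
A QUAD field has the gauge $u^TPu$, with $q=2$ and $\zeta=2Pu$.

\section{Convergence analysis for networks with a common nominal field}\label{sec:exact}

\begin{thm}\label{th:main}
Let $K$ be a compact set of admissible points in the interior of a closed ball $X$. There are $q\ge2$ and $c^*,M,\gamma>0$, depending only on $F$, $K$ and $X$, with the following property. For every $N$, every strongly connected graph and every gain with
\[
c\lambda\ge c^*,
\]
every solution of \eqref{eq:net} satisfies \eqref{eq:goal} for as long as all $x_i$ remain in $X$ and $\bar x$ remains in $K$.
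\end{thm}

The theorem follows from the next two lemmas. In their proofs, all constants are independent of the network, the gain and the test pair.

\begin{lemma}\label{lem:use}
If there is a convex gauge on $X\times U$ for some open $U$ with $K\subset U\subset X$, then the conclusion of Theorem \ref{th:main} holds.
\end{lemma}
\begin{proof}
Put $E=\|e\|_q^q$. Choose $T_*\in(0,1]$ such that solutions of $\dot z\in F(z)$ starting in $K$ remain in $U$ for time $T_*$. Let $0<T_0\le T_*$.

\textbf{Step 1. An estimate on one time window.}
Fix $t_0$ and take a solution $z$ with $z(t_0)=\bar x(t_0)$. On $[t_0,t_0+T_0]$ put
\[
u_i=x_i-z,\qquad W_i=W(x_i,z),\qquad V=\sum_i\pi_iW_i .
\]
Each $(x_i,z)$ is a test pair with $\xi_i=g_i+c\sum_ja_{ij}(x_j-x_i)$. By \eqref{eq:g2}, and by \eqref{eq:g3} with $y=x_j$,
\[
\dot W_i\le C|u_i|^q+C|u_i|^{q-1}\delta+c\sum_ja_{ij}\big(W_j-W_i-C^{-1}|\psi(u_j)-\psi(u_i)|^2\big)\quad\text{a.e.}
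\]
Multiply by $\pi_i$ and sum. The terms $W_j-W_i$ cancel because $\pi^TL=0$. By \eqref{eq:poincare}, Lemma \ref{lem:vec} and Jensen's inequality,
\[
\sum_{i,j}\pi_ia_{ij}|\psi(u_j)-\psi(u_i)|^2\ge\kappa_q\lambda\sum_{i,j}\pi_i\pi_j|x_i-x_j|^q\ge\kappa_q\lambda E .
\]
Also $|u_i|^{q-1}\delta\le|u_i|^q/T_0+T_0^{q-1}\delta^q$. With \eqref{eq:g1}, we obtain
\[
\dot V\le\frac{C_1}{T_0}V+C_1T_0^{q-1}\delta^q-\frac{c\lambda}{C_1}E .
\]
We have $V(t_0)\le CE(t_0)$, and $E\le2^q\sum_i\pi_i|u_i|^q\le2^qCV$ at all times. Gronwall's inequality therefore gives
\begin{equation}\label{eq:window}
E(t)+c\lambda\int_{t_0}^tE\,ds\le C_2\big(E(t_0)+(T_0\delta)^q\big),\qquad t_0\le t\le t_0+T_0,
\end{equation}
where $C_2$ does not depend on $t_0$ or $T_0$.

\textbf{Step 2. Decay.}
We pass from this integral bound to exponential decay as in Datko's argument \cite{Dat}. Set $c^*=2C_2^2/T_*$ and $T_0=2C_2^2/(c\lambda)$. By \eqref{eq:window}, some $t_1\in[t_0,t_0+T_0]$ satisfies
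\[
E(t_1)\le\frac{E(t_0)+(T_0\delta)^q}{2C_2}.
\]
Apply \eqref{eq:window} again from $t_1$, that is, with a new reference solution starting at $\bar x(t_1)$. This gives
\[
E(t_0+T_0)\le\tfrac12E(t_0)+(C_2+\tfrac12)(T_0\delta)^q .
\]
Hence $E(kT_0)\le2^{-k}E(0)+(2C_2+1)(T_0\delta)^q$. Using \eqref{eq:window} at intermediate times and taking $q$-th roots yields \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:build}
Under the hypotheses of Theorem \ref{th:main}, there is a convex gauge on $X\times U$ for some open $U$ with $K\subset U\subset X$.
\end{lemma}
\begin{proof}
We construct a gauge for $z$ near a point $p\in K$, and then patch. Let $\mathcal T=\{1,\dots,\ell\}$ and $\mathcal J$ be as in Definition \ref{def:adm}. Since $F(p)$ is convex, we may multiply each $h_k$, $k\in\mathcal T$, by a nonzero constant so that it is $1$-Lipschitz on $X$ and $\nabla h_k(p)\cdot v>0$ on $F(p)$. This at most relabels the fields.

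Choose $\varrho,\mu>0$ such that the ball $B$ of radius $2\varrho$ about $p$ lies in $X$ and meets only the surfaces through $p$, and such that on $B$:
\begin{itemize}
\item $\nabla h_k(y)\cdot v\ge\mu$ for $k\in\mathcal T$ and $v\in F(y)$;
\item the representation in (b) holds, and the left side of \eqref{eq:dom} is at most $-\mu$.
\end{itemize}
Let $U_p$ be the open ball of radius $\varrho$ about $p$. For $k\in\mathcal T$, put $s_k=(-h_k(z))^+$. This measures how far $z$ has to go before it crosses $\Sigma_k$.

Consider a test pair in $X\times U_p$ and put $\Delta=v-\dot z$, a bounded quantity. Each $h_k(z(t))$, $k\in\mathcal T$, increases at rate at least $\mu$. Thus, for almost every $t$,
\begin{equation}\label{eq:sk}
\text{either}\quad s_k>0,\ \dot s_k\le-\mu,\qquad\text{or}\quad h_k(z)>0,\ s_k=\dot s_k=0 .
\end{equation}
In Steps 1 and 2 we consider only times with $u\neq0$.

\textbf{Step 1. A convex function.}
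For constants $A_0,A_1,A_2>0$, to be chosen in this order, define
\[
r_0(x,z)=|u|+A_0\sum_{l\in\mathcal J}d_l|h_l(x)-h_l(z)|+A_1\sum_{k\in\mathcal T}\big(-h_k(x)-2s_k\big)^++A_2|u|^2 .
\]
The first sum is a weighted $1$-norm of the kind used for discontinuous neural networks \cite{FNP}. The second sum handles the case in which $z$ has crossed a surface and $x$ has not. Since
\begin{equation}\label{eq:lag}
-h_k(x)-2s_k\le|u|-s_k ,
\end{equation}
we have $|u|\le r_0\le C|u|$.

Let $\omega_l\in[-1,1]$ be a subgradient of $|\cdot|$ at $h_l(x)-h_l(z)$. When it is not unique, any choice will do except in Case (b) below. Let $\eta_k=1$ if $-h_k(x)-2s_k\ge0$, and $\eta_k=0$ otherwise. Put
\[
\zeta_0=\frac u{|u|}+A_0\sum_{l\in\mathcal J}d_l\omega_l\nabla h_l(x)-A_1\sum_{k\in\mathcal T}\eta_k\nabla h_k(x)+2A_2u .
\]
For each switching function, $h(y)-h(x)=\nabla h(x)\cdot(y-x)+O(|y-x|^2)$ on $X$. Also $|y-z|^2=|u|^2+2u\cdot(y-x)+|y-x|^2$. So, if $A_2$ is large in terms of $A_0$ and $A_1$,
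\begin{equation}\label{eq:sub}
r_0(y,z)\ge r_0(x,z)+\zeta_0\cdot(y-x)\qquad\text{for all }y\in X.
\end{equation}

If $\phi$ is convex and both $s(t)$ and $\phi(s(t))$ are differentiable at $t$, then $\frac d{dt}\phi(s)=\omega\dot s$ for \emph{every} subgradient $\omega$ at $s(t)$. This follows from the subgradient inequality applied on both sides of $t$. Therefore $\dot r_0=\zeta_0\cdot\xi+R_0$ a.e., where
\begin{align*}
R_0={}&\Big(\frac u{|u|}+2A_2u\Big)\cdot\Delta+A_0\sum_{l\in\mathcal J}d_l\omega_l\big(\nabla h_l(x)\cdot v-\nabla h_l(z)\cdot\dot z\big)\\
&-A_1\sum_{k\in\mathcal T}\eta_k\big(\nabla h_k(x)\cdot v+2\dot s_k\big).
\end{align*}
Note that $R_0$ is bounded. For $0\le k\le\ell$, let $I_k=1$ if $0<s_j\le|u|$ for some $j\in\mathcal T$ with $j>k$, and let $I_k=0$ otherwise. We claim that
\begin{equation}\label{eq:R0}
R_0\le C|u|-|\Delta|+CI_0 .
\end{equation}
If $I_0=1$ or $|u|\ge\min\{\varrho,1/(2A_2)\}$, this follows from boundedness.

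Otherwise $x\in B$, and the first term of $R_0$ is at most $2|\Delta|$. For each $k\in\mathcal T$ there are then two possibilities. If $s_k>|u|$, then $h_k(x)$ and $h_k(z)$ are both negative, and $\eta_k=0$ by \eqref{eq:lag}. If $s_k=0$, then $h_k(z)>0$ and $\dot s_k=0$, and $\eta_k=0$ exactly when $h_k(x)>0$.

\emph{Case (a): some $\eta_k=1$.} The last term of $R_0$ is at most $-A_1\mu$. The other terms are bounded in terms of $A_0$ alone. For $A_1$ large we get $R_0\le-|\Delta|$.

\emph{Case (b): all $\eta_k=0$.} Then $x$ and $z$ lie strictly on the same side of every $\Sigma_k$, $k\in\mathcal T$. Hence, for a common $\tau$,
\[
v=f_\tau(x)+\sum_{l\in\mathcal J}\theta_lb_{\tau,l}(x),\qquad
\dot z=f_\tau(z)+\sum_{l\in\mathcal J}\tilde\theta_lb_{\tau,l}(z),
\]
with $\theta_l\in H(h_l(x))$ and $\tilde\theta_l\in H(h_l(z))$. If $h_l(x)=h_l(z)$, choose $\omega_l=\sgn(\theta_l-\tilde\theta_l)$. Since $H$ is monotone, $\omega_l(\theta_l-\tilde\theta_l)=|\theta_l-\tilde\theta_l|$ for all $l$. We have
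\[
\Delta=\sum_l(\theta_l-\tilde\theta_l)b_{\tau,l}(x)+O(|u|),\qquad
\nabla h_k(x)\cdot v-\nabla h_k(z)\cdot\dot z=\nabla h_k(x)\cdot\Delta+O(|u|).
\]
By \eqref{eq:dom} on $B$, it follows that
\[
R_0+|\Delta|\le\Big(3\max_{\tau,l}\sup_B|b_{\tau,l}|-A_0\mu\Big)\sum_l|\theta_l-\tilde\theta_l|+C|u| .
\]
For $A_0$ large this proves \eqref{eq:R0}.

\textbf{Step 2. Accounting for future crossings.}
The term $CI_0$ occurs only when $z$ is about to cross a surface. We remove it, one surface at a time, without changing the family of sublevel sets of $r_0(\cdot,z)$. For $A\ge1$ and $r,s\ge0$ define
\[
G(r,s)=r+\frac{A^2rs}{Ar+s},\qquad G(0,0)=0 .
\]
Its derivatives are
\[
G_r=1+\frac{A^2s^2}{(Ar+s)^2},\qquad G_s=\frac{A^3r^2}{(Ar+s)^2},\qquad G_{rr}=-\frac{2A^3s^2}{(Ar+s)^3}.
\]
Consequently
\begin{gather}
r\le G\le(1+A^2)r,\quad 1\le G_r\le1+A^2,\quad 0\le G_s\le A,\quad r|G_{rr}|\le2A^2,\label{eq:G1}\\
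G_r\le2\quad\text{and}\quad G_s\ge A/4\qquad\text{when }s\le r.\label{eq:G2}
\end{gather}
For $k=1,\dots,\ell$, put $r_k=G(r_{k-1},s_k)$, choosing a new $A$ at each stage. Then $|u|\le r_k\le C|u|$ and $\dot r_k=\zeta_k\cdot\xi+R_k$, where
\[
\zeta_k=G_r\zeta_{k-1},\qquad R_k=G_rR_{k-1}+G_s\dot s_k
\]
are bounded. We show by induction that
\begin{equation}\label{eq:Rk}
R_k\le C|u|-|\Delta|+CI_k .
\end{equation}
If $0<s_k\le|u|$, then $s_k\le r_{k-1}$. By \eqref{eq:sk} and \eqref{eq:G2},
\[
R_k\le2\sup|R_{k-1}|-A\mu/4\le-|\Delta|
\]
for $A$ large. Otherwise $I_{k-1}=I_k$. Since $G_s\dot s_k\le0$ and $1\le G_r\le1+A^2$, inequality \eqref{eq:Rk} then follows from the previous stage. As $I_\ell=0$, we conclude that
\begin{equation}\label{eq:rl}
\dot r_\ell\le C|u|-|\Delta|+\zeta_\ell\cdot\xi .
\end{equation}

\textbf{Step 3. Restoring convexity.}
We have $r_\ell=\Phi_z(r_0)$ and $\zeta_\ell=\Phi_z'(r_0)\zeta_0$, where $\Phi_z$ is the composition of the maps $G(\cdot,s_k)$. By \eqref{eq:G1} and the chain rule, there is $C_3$, independent of $z$, such that for $r>0$
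\[
\Phi_z(r)\le C_3r,\qquad \Phi_z'(r)\ge1,\qquad|\Phi_z''(r)|\le C_3/r .
\]
For every $q\ge2+C_3^2$ it follows that
\[
(\Phi_z^q)''=q\Phi_z^{q-2}\big((q-1)(\Phi_z')^2+\Phi_z\Phi_z''\big)\ge0 .
\]
So $\Phi_z^q$ is convex and increasing on $[0,\infty)$. By \eqref{eq:sub}, $qr_\ell^{q-1}\zeta_\ell$ is then a subgradient of $r_\ell(\cdot,z)^q$ at $x$. Define
\[
W_p=r_\ell^q+\frac{|u|^q}{q},\qquad\zeta=qr_\ell^{q-1}\zeta_\ell+|u|^{q-2}u .
\]
Then \eqref{eq:g1} and $|\zeta|\le C|u|^{q-1}$ hold, and Lemma \ref{lem:vec} gives \eqref{eq:g3}. Since $\dot u=\Delta+\xi$, inequality \eqref{eq:rl} gives
\[
\dot W_p\le C|u|^q-qr_\ell^{q-1}|\Delta|+|u|^{q-1}|\Delta|+\zeta\cdot\xi\le C|u|^q+\zeta\cdot\xi ,
\]
which is \eqref{eq:g2}. At times with $u=0$ we have $\dot W_p=0$ by \eqref{eq:g1}, and $\zeta=0$ meets all requirements. Thus $W_p$ is a convex gauge on $X\times U_p$ for every sufficiently large $q$.

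\textbf{Step 4. Patching.}
Cover $K$ by finitely many sets $U_p$ and take a common $q$. Choose smooth functions $\chi_p\ge0$, compactly supported in $U_p$, whose sum is $1$ on an open set $U\supset K$. Put
\[
W(x,z)=\sum_p\chi_p(z)W_p(x,z),
\]
and combine the vectors $\zeta$ with the same weights. The weights do not depend on $x$, so \eqref{eq:g1} and \eqref{eq:g3} are preserved. Differentiating the weights adds $\sum_p(\nabla\chi_p\cdot\dot z)W_p\le C|u|^q$, so \eqref{eq:g2} is preserved too.
\end{proof}

This proves Theorem \ref{th:main}. For dissipative nodes, no assumption on the trajectories is needed.

\begin{coro}\label{cor:global}
Suppose there are $P=P^T>0$ and $R,\delta_0>0$ such that $x^TP(v+g)\le-1$ whenever $x^TPx\ge R$, $v\in F(x)$ and $|g|\le\delta_0$. Suppose that all points of $K=\{x^TPx\le R\}$ are admissible. If $c\lambda\ge c^*$ and $\delta\le\delta_0$, then every solution of \eqref{eq:net} extends to all $t\ge0$ and satisfies
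\[
\limsup_{t\to\infty}\|e(t)\|_q\le\frac{M\delta}{c\lambda}.
\]
If $\delta=0$, all differences $x_i-x_j$ tend to zero exponentially.
\end{coro}
\begin{proof}
If $i$ maximizes $x_i^TPx_i$, then $x_i^TP(x_j-x_i)\le0$ for all $j$. Hence $\max_ix_i^TPx_i$ decreases at rate at least $2$ while it exceeds $R$. All nodes, and therefore $\bar x$, enter $K$ and stay there. Apply Theorem \ref{th:main}.
\end{proof}

We now show that condition \eqref{eq:fil} cannot be weakened.

\begin{thm}\label{th:iff}
Assume that the switching surfaces are pairwise disjoint and that $f^+(p)\ne f^-(p)$ at every switching point $p$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:fil} holds at every switching point.
\item[(ii)] For every ball there are $q\ge2$ and $c^*,M,\gamma>0$ such that all solutions of all networks with $c\lambda\ge c^*$ satisfy \eqref{eq:goal} while the nodes remain in the ball.
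\item[(iii)] For every ball there are one graph, one gain $c\ge0$ and a constant $M$ such that all solutions with $\delta=0$ satisfy $\|e(t)\|_2\le M\|e(0)\|_2$ while the nodes remain in the ball.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{th:main} gives (i)$\Rightarrow$(ii). Equivalence of norms for fixed $N$ gives (ii)$\Rightarrow$(iii).

Suppose that (i) fails at $p$, so $a^+(p)\ge0\ge a^-(p)$. Fix any graph and gain. Normalize $h$ so that $\nu=\nabla h(p)$ is a unit vector. Consider the coupled ODE in which node $1$ has the field $f^+$ and starts at $p+\varepsilon\nu$, while all other nodes have the field $f^-$ and start at $p-\varepsilon\nu$.

Fix $S>0$. On $[0,\varepsilon S]$ all nodes are within $O(\varepsilon)$ of $p$, so the coupling is $O(\varepsilon)$. As $\varepsilon\to0$, uniformly for $s\in[0,S]$,
\[
\frac{x_1(\varepsilon s)-p}\varepsilon\to\nu+sf^+(p),\qquad
\frac{x_j(\varepsilon s)-p}\varepsilon\to-\nu+sf^-(p)\quad(j\ge2).
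\]
Thus $h(x_1)/\varepsilon\to1+sa^+(p)\ge1$ and $h(x_j)/\varepsilon\to-1+sa^-(p)\le-1$. For small $\varepsilon$ no node meets a surface, so this is a classical solution of \eqref{eq:net}. Its error is amplified by
\[
\frac{|x_1-x_2|(\varepsilon S)}{|x_1-x_2|(0)}\to\Big|\nu+\frac S2\big(f^+(p)-f^-(p)\big)\Big| .
\]
The limit is unbounded in $S$. Hence (iii) fails in every ball centred at $p$.
\end{proof}

\begin{rema}
The threshold, the rate and the residual in Theorem \ref{th:main} have the optimal order in $c\lambda$. This is already seen for $F(x)=\{x\}$ and two symmetrically coupled nodes, where $\dot e_1=(1-c\lambda)e_1+(g_1-g_2)/2$.
\end{rema}

\begin{rema}\label{rem:gamma}
One may try to replace $x_j-x_i$ by $\Gamma(x_j-x_i)$, as in \cite{DDL}. Theorem \ref{th:main} is then false for every invertible $\Gamma$ that is not a multiple of the identity, even a positive diagonal one. Indeed, choose $b$ such that $b$ and $\Gamma^{-1}b$ are linearly independent, and then $\nu$ with $\nu\cdot b<0<\nu\cdot\Gamma^{-1}b$. The field $b\sgn(\nu\cdot x)$ satisfies \eqref{eq:fil}. Yet two nodes with $a_{12}=a_{21}=1$ have the unsynchronized equilibrium $x_1=-x_2=\Gamma^{-1}b/(2c)$ for every $c>0$.
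\end{rema}

\section{Convergence analysis for networks of nonidentical nodes}\label{sec:het}
When the mismatch is not small, the remaining questions are which motion the network follows and what the error is to leading order. Consider
\begin{equation}\label{eq:het}
\dot x_i=f_i(x_i)+\theta_ib_i(x_i)+c\sum_ja_{ij}(x_j-x_i),\qquad\theta_i\in H(h(x_i)),
\end{equation}
with locally Lipschitz $f_i,b_i$, measurable $\theta_i$, and one surface $\Sigma=\{h=0\}$ as in Section \ref{sec:pws}. Put
\[
\alpha_i=\nabla h\cdot f_i,\qquad\beta_i=-\nabla h\cdot b_i .
\]

\begin{ass}\label{ass}
The graph is undirected and connected, and $\beta_i>0$ on $\Sigma$ for every $i$.
\end{ass}
The sign condition holds for dry friction and for negative relay feedback of relative degree one.

While the network slides, some nodes may be held at distance $O(1/c)$ from $\Sigma$. The rescaled distances $Y_i=c\,h(x_i)$ lead to the \emph{obstacle problem}
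\begin{equation}\label{eq:obs}
(LY)_i+\beta_i\theta_i=\alpha_i,\qquad\theta_i\in H(Y_i),\qquad i=1,\dots,N .
\end{equation}
The estimate below is a graph version of the $L^1$ contraction of Brezis and Strauss \cite{BS}.

\begin{lemma}\label{lem:obs}
Let $\alpha\in\R^N$ and $\beta\in(0,\infty)^N$. Problem \eqref{eq:obs} is solvable if and only if $0\le\sum_i\alpha_i\le\sum_i\beta_i$. Solutions for two sets of data satisfy
\begin{equation}\label{eq:L1}
\sum_i\beta_i|\theta_i-\tilde\theta_i|\le|\alpha-\tilde\alpha|_1+|\beta-\tilde\beta|_1 .
\end{equation}
In particular, $\theta$ is unique.
\end{lemma}
\begin{proof}
Summing \eqref{eq:obs} gives necessity. If both inequalities are strict, the convex function $\frac12Y^TLY+\sum_i(\beta_iY_i^+-\alpha_iY_i)$ is coercive, and its minimizers solve \eqref{eq:obs}. In the two cases of equality, take all $\theta_i=0$ or all $\theta_i=1$, solve for $Y$, and add a constant to give all $Y_i$ the required sign.

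For \eqref{eq:L1}, let $D=Y-\tilde Y$. Put $\omega_i=\sgn D_i$ if $D_i\ne0$, and $\omega_i=\sgn(\theta_i-\tilde\theta_i)$ otherwise. Then
\[
\omega_i(\theta_i-\tilde\theta_i)=|\theta_i-\tilde\theta_i|,\qquad
\omega^TLD=\tfrac12\sum_{i,j}a_{ij}(\omega_i-\omega_j)(D_i-D_j)\ge0 .
\]
Multiply the identity $(LD)_i+\beta_i(\theta_i-\tilde\theta_i)=\alpha_i-\tilde\alpha_i+(\tilde\beta_i-\beta_i)\tilde\theta_i$ by $\omega_i$ and sum.
\end{proof}

Define $\Theta(x)\in[0,1]^N$ as follows. All its entries are $1$ if $h(x)>0$, and $0$ if $h(x)<0$. On $\Sigma$, it is the solution $\theta$ of \eqref{eq:obs} with data $\alpha(x),\beta(x)$, when there is one. At the other points of $\Sigma$, all entries are $1$ if $\sum\alpha_i>\sum\beta_i$, and $0$ if $\sum\alpha_i<0$. The \emph{emergent system} is
\begin{equation}\label{eq:em}
\dot x=\frac1N\sum_iv_i(x)\quad\text{a.e.},\qquad v_i(x)=f_i(x)+\Theta_i(x)b_i(x).
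\end{equation}

\begin{thm}\label{th:limit}
Under Assumption \ref{ass}, let $x^c$ be solutions of \eqref{eq:het} on $[0,T]$ that remain in a fixed compact set, with $\bar x^c(0)\to x_0$ as $c\to\infty$. Then \eqref{eq:em} has exactly one absolutely continuous solution $x$ on $[0,T]$ with $x(0)=x_0$. For every $\varepsilon\in(0,T)$ and every $i$, as $c\to\infty$,
\[
x_i^c\to x\quad\text{uniformly on }[\varepsilon,T],\qquad
c\,e_i^c\to\sum_jL^\dagger_{ij}\,v_j(x)\quad\text{in }L^2(\varepsilon,T),
\]
where $L^\dagger$ is the pseudoinverse of $L$.
\end{thm}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{rema}
Away from $\Sigma$, \eqref{eq:em} is the averaged, or blended, system of \cite{PL,LS}. The same is true for scalar nodes, which have no tangential direction. (Scalar discontinuous nodes occur in the median solver of \cite{LS}.) On the sliding region, Filippov's rule for the averaged field would give every node the same value $\sum\alpha_i/\sum\beta_i$. The network instead distributes the switching effort according to \eqref{eq:obs}. Sliding laws other than Filippov's are known to arise from smoothing \cite{JS}. Here one arises from linear coupling of ordinary Filippov systems.
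\end{rema}

\section{Applications}\label{sec:app}
\subsection{Networks of switched oscillators}
Let $x=(w,y)\in\R^2$, $h=y$, and
\[
f^-(x)=(1-|x|^2)x+(-y,w),\qquad f^+=f^-+b,\qquad b=\tfrac1{10}\big(1,\,w-\tfrac12\big).
\]
On $y=0$ we have $a^-=w$ and $a^+=\frac{11}{10}(w-\frac1{22})$, so \eqref{eq:fil} holds everywhere. The segment $0<w<1/22$ is an attractive sliding region. The cubic term makes the node dissipative with $P=I$. By Corollary \ref{cor:global}, every strongly connected network of these oscillators with $c\lambda\ge c^*$ synchronizes exactly from every initial state.

No QUAD criterion gives this conclusion. At a switching point $p$ with $w>1/2$, the points $p\pm\varepsilon b(p)$ lie on the sides $\pm y>0$. For this pair the left side of \eqref{eq:quad} is $2\varepsilon\,b^TPb+O(\varepsilon^2)$, so \eqref{eq:quad} fails for every $P>0$.

Moreover, such points are visited forever. On the annulus $3/4\le|x|\le5/4$ we have $|b|<1/4$. The annulus is therefore forward invariant, and the angular velocity in it is at least $2/3$.

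\subsection{Networks of chaotic relays}
The relay system $\dot x=Ax-B\sgn(Cx)$ has $a^--a^+=2CB$. It satisfies \eqref{eq:fil} everywhere if $CB>0$. This includes the chaotic relays with $CB=1$ for which \cite{DDL} derives a positive error bound and \cite{CDD} uses discontinuous coupling.

For this special form, the classical passivity argument already provides a gauge: take $u^TPu$ with $P>0$ and $PB=C^T$. Theorem \ref{th:main} shows that exact synchronization on bounded sets does not depend on this structure. It persists when $B$ depends on the state and the surface is curved, as long as \eqref{eq:fil} holds.

\subsection{Rewiring reverses stability}\label{sec:rewire}
Take three nodes with states $(w_i,y_i)$ and uncoupled dynamics
\[
\dot w_i=k_i\theta_iw_i,\qquad\dot y_i=\alpha_i-\theta_i,\qquad\theta_i\in H(y_i),
\]
where $\alpha=(\frac32,0,0)$ and $k=(0,1,-1)$. Assumption \ref{ass} holds with $\beta_i=1$. By linear growth, solutions from bounded initial data are bounded on finite time intervals, uniformly in $c$. The emergent system reaches $y=0$ in finite time and stays there.

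On either of the unweighted paths $1$--$2$--$3$ and $1$--$3$--$2$, problem \eqref{eq:obs} is solved by $Y=(\frac12,0,0)$. The resulting sliding motions are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
Model & Switching values & Sliding motion\\\hline
Path $1$--$2$--$3$ & $(1,\frac12,0)$ & $\dot w=w/6$\\
Path $1$--$3$--$2$ & $(1,0,\frac12)$ & $\dot w=-w/6$\\
Averaged field & $(\frac12,\frac12,\frac12)$ & $\dot w=0$
\end{tabular}
\end{center}
The two networks have the same nodes and the same Laplacian spectrum. The strong coupling limit of one is unstable and that of the other is asymptotically stable. The averaged field predicts neither.

\section{Conclusions}\label{sec:con}
For disjoint switching surfaces with nonvanishing jumps, uniform exponential synchronization by linear coupling is decided by a sign condition on a single node. When the condition holds, the classical threshold $c\lambda\ge c^*$ applies and no discontinuous coupling is needed. When it fails, no graph and no gain can bound the amplification of small errors. For nonidentical nodes, strong coupling still produces a single collective motion, but during sliding this motion depends on the graph.

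Several questions remain. At intersections of surfaces we have proved only sufficiency. The necessity statement concerns uniform estimates, and does not exclude nonuniform convergence. The constants are not optimized, and Theorem \ref{th:limit} concerns finite time intervals. By Remark \ref{rem:gamma}, a criterion for general inner coupling matrices must involve the direction of the jump as well as its normal component.

\appendix
\section{Proof of Theorem \ref{th:limit}}\label{app}
Here constants may depend on the graph, but not on $c$.

\textbf{Step 1. Uniqueness.}
Off $\Sigma$, the field in \eqref{eq:em} is locally Lipschitz. So consider two solutions $x,z$ near a point of $\Sigma$, where all $\beta_i\ge\mu>0$. Put $u=x-z$ and $D=|\Theta(x)-\Theta(z)|_1$. Then $|\dot u|\le C|u|+CD$. We claim that
\begin{equation}\label{eq:uniq}
\tfrac d{dt}|h(x)-h(z)|\le C|u|-\tfrac\mu ND\quad\text{a.e.}
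\end{equation}
If $h(x)>h(z)$, then $h(x)>0$ or $h(z)<0$, so $\Theta_i(x)\ge\Theta_i(z)$ for all $i$. Inequality \eqref{eq:uniq} follows from $\frac d{dt}h(x)=\frac1N\sum_i(\alpha_i-\beta_i\Theta_i)(x)$. The case $h(x)<h(z)$ is symmetric.

Where $h(x)=h(z)$, the left side of \eqref{eq:uniq} vanishes a.e., and it suffices to show $D\le C|u|$. If the common value is nonzero, then $D=0$. If it is zero, then $\frac d{dt}h(x)=\frac d{dt}h(z)=0$ at almost all such times. So \eqref{eq:obs} is solvable at both points, and \eqref{eq:L1} applies.

For small $\kappa>0$, the function $|h(x)-h(z)|+\kappa|u|$ thus has derivative at most $C|u|$. Gronwall's inequality gives forward uniqueness.

\textbf{Step 2. Compactness.}
Put $v_i^c=f_i(x_i^c)+\theta_i^cb_i(x_i^c)$, which is bounded. Let $\Pi$ be the orthogonal projection onto vectors with zero sum. With $L$ and $\Pi$ acting on the node index,
\begin{equation}\label{eq:duh}
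e^c(t)=\exp(-ctL)e^c(0)+\int_0^t\exp(-csL)\,\Pi\,v^c(t-s)\,ds .
\end{equation}
Hence $|e^c|\le C/c$ on $[\varepsilon,T]$ for large $c$. The averages $\bar x^c$ are uniformly Lipschitz. So every sequence $c\to\infty$ has a subsequence along which $\bar x^c$ converges uniformly to a Lipschitz curve $x$. By Step 1, it suffices to prove along this subsequence that $x$ solves \eqref{eq:em} and that $ce^c$ has the stated limit.

\textbf{Step 3. Strong convergence of the normal velocities.}
Work on $[\varepsilon,T]$. Put $y_i=h(x_i^c)$ and $y_*=h(x)$. Write $\alpha_i^c,\beta_i^c$ for the values of $\alpha_i,\beta_i$ at $\bar x^c$, and $\alpha_i,\beta_i$ for their values at $x$. Since $\nabla h(x_i^c)\cdot(x_j^c-x_i^c)=y_j-y_i+O(c^{-2})$,
\begin{equation}\label{eq:y}
\dot y_i=\alpha_i^c-\beta_i^c\theta_i^c-c(Ly)_i+\rho_i,\qquad\rho_i=O(1/c).
\end{equation}
In particular $\dot y_i$ is bounded, and $\dot y_i\rightharpoonup\dot y_*$ weakly in $L^2$.

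Let $\chi$ be the indicator function of $\{y_*>0\}$. On $\{y_*\ne0\}$ we have $\theta_i^c\to\chi$ pointwise. Summing \eqref{eq:y} gives $N\dot y_*=\sum_i(\alpha_i-\beta_i\chi)$ a.e.\ on that set. On $\{y_*=0\}$ we have $\dot y_*=0$ a.e. Therefore
\begin{equation}\label{eq:ystar}
\sum_i(\alpha_i-\beta_i\chi)\,\dot y_*=N\dot y_*^2\quad\text{a.e.}
\end{equation}
Define
\[
J^c=\frac c2y^TLy+\sum_i(\beta_i^cy_i^+-\alpha_i^cy_i),\qquad J=\sum_i(\beta_iy_*^+-\alpha_iy_*).
\]
Since $cy^TLy=O(1/c)$, we have $J^c\to J$ uniformly. Using $\frac d{dt}y_i^+=\theta_i^c\dot y_i$ a.e., together with \eqref{eq:y} and \eqref{eq:ystar}, we find
\[
\dot J^c=-|\dot y|^2+\rho\cdot\dot y+\sum_i(\dot\beta_i^cy_i^+-\dot\alpha_i^cy_i),\qquad
\dot J=-N\dot y_*^2+\sum_i(\dot\beta_iy_*^+-\dot\alpha_iy_*).
\]
The functions $\alpha_i^c,\beta_i^c$ are uniformly Lipschitz and converge uniformly, so their derivatives converge weakly. Also $y_i\to y_*$ uniformly. Integrating the two identities gives
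\[
\int_\varepsilon^T|\dot y|^2\,dt\to N\int_\varepsilon^T\dot y_*^2\,dt .
\]
Weak convergence and convergence of the norms imply $\dot y_i\to\dot y_*$ strongly in $L^2(\varepsilon,T)$.

\textbf{Step 4. Identification of the limit.}
Let $Z=\{t\in[\varepsilon,T]:y_*(t)=0\}$. By \eqref{eq:y}, the pair $(cy,\theta^c)$ solves \eqref{eq:obs} with data
\[
\tilde\alpha=\alpha^c-\dot y+\rho,\qquad\tilde\beta=\beta^c .
\]
On $Z$, the entries of $\tilde\beta$ are positive for large $c$. By Step 3, $(\tilde\alpha,\tilde\beta)\to(\alpha,\beta)$ in $L^2(Z)$. Passing to the limit in the solvability condition gives $0\le\sum\alpha_i\le\sum\beta_i$ a.e.\ on $Z$. Then \eqref{eq:L1} gives $\theta^c\to\Theta(x)$ in $L^2(Z)$. Off $Z$, the convergence holds pointwise.

Since $\varepsilon$ is arbitrary and $v^c$ is bounded, $v_i^c\to v_i(x)$ in $L^2(0,T)$. Passing to the limit in $\dot{\bar x}^c=\frac1N\sum_iv_i^c$ shows that $x$ solves \eqref{eq:em}.

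Finally, multiply \eqref{eq:duh} by $c$. The first term tends to zero uniformly on $[\varepsilon,T]$. The kernels $c\exp(-csL)\Pi$ are bounded in $L^1(0,\infty)$, have integral $L^\dagger$, and concentrate at $s=0$. Hence $ce^c\to L^\dagger v(x)$ in $L^2(\varepsilon,T)$. \qed

\end{document}
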